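\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\UU}{\mathbf U}\newcommand{\BB}{\mathbf B}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{The quantum adjoint representation and its canonical basis: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

\no{0.1}
Let $\UU$ be the Drinfeld--Jimbo quantization of a split simple Lie algebra $\mathfrak g$ over $\Q$. By work of Lusztig \cite{L4,L5} and Kashiwara \cite{Ka}, the $\UU$-module deforming a finite dimensional simple $\mathfrak g$-module carries a canonical basis. As a rule this basis is hard to write down. The deformation $\Lambda$ of the adjoint representation is an exception. In 1990 Lusztig described a basis of $\Lambda$ by explicit formulas with positive coefficients (see \cite{L1,L2,L3}), and in \cite{L6} he showed that it is the canonical one.

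The proof in \cite{L6} rests on a bilinear form on $\Lambda$. Basis elements are recognized up to sign by computing their norms, and the signs are found with Kashiwara's operators. The elements of weight zero are shown to be distinct by computing their Gram matrix, after two inductions on height which treat long and short roots separately.

Section 1 gives a proof with none of these steps. We go down each root string from its top. There the recursion which defines the canonical basis has no error term, because that term would come from a weight space equal to zero. The resulting elements of weight zero are distinct because they span the zero weight space. The argument is the same in all types, and its only computations are the standard rank one formula 1.3(a) and the two displayed lines of 1.7. Section 2 records two consequences.

\no{0.2}
We keep the notation of \cite{L6}. Fix an irreducible Cartan datum $(I,\cdot)$ of finite type \cite[1.1.1, 2.1.3]{L5}, scaled so that the least value of $i\cdot i$ is $2$. Put $Y=\Z[I]$ and $X=\mathrm{Hom}(Y,\Z)$, with pairing $\la\,,\ra$. The simple root $j'\in X$ attached to $j\in I$ is given by $\la i,j'\ra=2(i\cdot j)/(i\cdot i)$. In $\Q(v)$ put $v_i=v^{i\cdot i/2}$ and $[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$ for $n\in\Z$.

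\no{0.3}
Let $E_i,F_i$ ($i\in I$) and $K_y$ ($y\in Y$) be the standard generators of the $\Q(v)$-algebra $\UU$ \cite[3.1.1]{L5}. Write $F_i^{(n)}=F_i^n/([1]_i[2]_i\cdots[n]_i)$ for $n\in\N$, and define $E_i^{(n)}$ in the same way. A vector $x$ in a $\UU$-module has weight $\lambda\in X$ if $K_yx=v^{\la y,\lambda\ra}x$ for all $y$. By the defining relations, $E_ix$ then has weight $\lambda+i'$, $F_ix$ has weight $\lambda-i'$, and
\[
E_iF_jx-F_jE_ix=\delta_{ij}[\la i,\lambda\ra]_i\,x. \tag{a}
\]

\no{0.4}
Let $R\subset X$ be the root system and $\alpha_0$ its highest root. For $i\in I$ and $\alpha\in R$, denote by $p_{i,\alpha}$ (resp.\ $q_{i,\alpha}$) the least $n\in\N$ such that $\alpha+(n+1)i'$ (resp.\ $\alpha-(n+1)i'$) is not in $R$. We use three standard facts.

(a) The only roots proportional to $i'$ are $\pm i'$. Thus $p_{i,\pm i'}=q_{i,\pm i'}=0$.

(b) If $\alpha\ne\pm i'$, then $\la i,\alpha\ra=q_{i,\alpha}-p_{i,\alpha}$.

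(c) If $i\ne j$, then $i'-j'\notin R$ and $\la j,i'\ra\le0$.

\no{0.5}
Let $\Lambda$ be the simple $\UU$-module generated by a highest weight vector $\eta$ of weight $\alpha_0$. It has the same character as the adjoint representation \cite[5.15]{J}. So its weight spaces $\Lambda^\lambda$ have dimension $1$ for $\lambda\in R$, dimension $\sharp(I)$ for $\lambda=0$, and dimension $0$ otherwise. We write $\BB$ for the canonical basis of $\Lambda$ \cite[14.4.11]{L5}; its definition is recalled in 1.1.

\medskip\noindent\textbf{Theorem 0.6} (Lusztig \cite{L6})\textbf{.}
{\itshape
{\rm(a)} There is exactly one $\Q(v)$-basis $\mathfrak E=\{X_\alpha;\alpha\in R\}\sqcup\{t_i;i\in I\}$ of $\Lambda$ with the following properties:

{\rm(i)} $X_{\alpha_0}=\eta$;

{\rm(ii)} each $X_\alpha$ has weight $\alpha$ and each $t_i$ has weight $0$;

{\rm(iii)} for all $i,j\in I$ and $\alpha\in R$,
\[
E_iX_\alpha=\begin{cases}
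[q_{i,\alpha}+1]_iX_{\alpha+i'}&\text{if }p_{i,\alpha}>0,\\
t_i&\text{if }\alpha=-i',\\
0&\text{otherwise,}\end{cases}
\qquad E_it_j=[|\la j,i'\ra|]_jX_{i'},
\]
\[
F_iX_\alpha=\begin{cases}
[p_{i,\alpha}+1]_iX_{\alpha-i'}&\text{if }q_{i,\alpha}>0,\\
t_i&\text{if }\alpha=i',\\
0&\text{otherwise,}\end{cases}
\qquad F_it_j=[|\la j,i'\ra|]_jX_{-i'}.
\]

{\rm(b)} The basis $\mathfrak E$ is equal to $\BB$.
}

\medskip
Existence in (a) can also be obtained by checking that the formulas define a module; see Jantzen \cite[5A.5]{J} and, for $v=1$, Geck \cite{G1}. For $v=1$ and simply laced $\mathfrak g$ there is a further proof in \cite{G3}. These arguments do not give (b), for which the only earlier proof we know is that of \cite{L6}.

From \cite{L6} we take the plan of starting with $\BB$ and proving (a) and (b) together, one root string at a time, and also the step of commuting $E_i$ with $F_j$ in 1.7. No result of that paper is used. Statement 1.2(a) is a familiar kind of consequence of the definition of $\BB$, and we do not claim it as new. It is closely related to the fact that extremal weight vectors are canonical \cite[28.1.4]{L5}, by which Lusztig settled the case of minuscule modules (see \cite[\S2]{G2}). Our point is that in $\Lambda$ it reaches every basis element, including those whose weight is a short root or zero.

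\section*{1. Proof of Theorem 0.6}

\no{1.1}
The existence of $\BB$ is presupposed by the theorem. From its theory we need only the way it is defined.

Let $\UU^-$ be the subalgebra of $\UU$ generated by the $F_i$, with its grading by $\N[I]$. We identify it with the algebra $\mathbf f$ of \cite{L5}. Its canonical basis $\BB^-$ consists of homogeneous elements and is defined in \cite[14.4.2]{L5} by a recursion on the degree. The recursion starts from $1\in\BB^-$ and proceeds by the maps $\pi_{i,n}:\beta\mapsto\beta'$ of \cite[14.3.2(c)]{L5}. Its step is as follows.

\smallskip
(a) \emph{Let $i\in I$, $n\in\N$, and let $\beta\in\BB^-$ be such that $\beta\notin F_i\UU^-$. There is $\beta'\in\BB^-$, of the same degree as $F_i^{(n)}\beta$, with $F_i^{(n)}\beta-\beta'\in F_i^{n+1}\UU^-$.}

\smallskip\noindent
By definition \cite[14.4.11]{L5}, $\BB$ is the set of nonzero vectors $\beta\eta$ with $\beta\in\BB^-$. In particular $\BB$ contains $\eta$ and consists of weight vectors. For $\alpha\in R$ and $i\in I$ we define
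\[
X_\alpha=\text{the unique element of }\BB\cap\Lambda^\alpha,\qquad t_i=F_iX_{i'}.
\]
These vectors satisfy (i) and (ii) of 0.6(a).

\no{1.2}
The basic observation is the following.

\smallskip
(a) \emph{If $b\in\BB\cap\Lambda^\lambda$ and $\Lambda^{\lambda+i'}=0$, then $F_i^{(n)}b\in\BB\cup\{0\}$ for all $n\in\N$.}

\smallskip\noindent
Write $b=\beta\eta$ with $\beta\in\BB^-$. If $\beta$ were in $F_i\UU^-$, then $b$ would be in $F_i\Lambda^{\lambda+i'}=0$. So 1.1(a) applies and gives $\beta'\in\BB^-$ with
\[
F_i^{(n)}b-\beta'\eta\in(F_i^{n+1}\Lambda)\cap\Lambda^{\lambda-ni'}=F_i^{n+1}\Lambda^{\lambda+i'}=0.
\]
As $\beta'\eta\in\BB\cup\{0\}$, we obtain (a).

\no{1.3}
Let $i\in I$ and $\gamma\in R$ satisfy $\gamma+i'\notin R\cup\{0\}$. Put $m=\la i,\gamma\ra$, $x_{-1}=0$, and $x_n=F_i^{(n)}X_\gamma$ for $n\in\N$. Then
\[
F_ix_n=[n+1]_i\,x_{n+1},\qquad E_ix_n=[m-n+1]_i\,x_{n-1}\qquad(n\in\N). \tag{a}
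\]
The first formula holds by the definition of divided powers. The second follows from $E_ix_0=0$ and 0.3(a), since $\sum_{k=0}^{n-1}[m-2k]_i=[n]_i[m-n+1]_i$. It shows, by induction on $n$, that $x_n\ne0$ for $0\le n\le m$. Hence 1.2(a) gives:

\smallskip
(b) \emph{For $0\le n\le m$ we have $x_n\in\BB$. If moreover $\gamma-ni'\in R$, then $x_n=X_{\gamma-ni'}$.}

\no{1.4}
Let $\alpha\in R$, $\alpha\ne\pm i'$, and write $p=p_{i,\alpha}$, $q=q_{i,\alpha}$. By 0.4(a),(b) we may take $\gamma=\alpha+pi'$ in 1.3, and then $m=p+q$. By 1.3(b) we have $x_p=X_\alpha$, so 1.3(a) reads
\[
E_iX_\alpha=[q+1]_i\,x_{p-1},\qquad F_iX_\alpha=[p+1]_i\,x_{p+1}.
\]
Again by 1.3(b), $x_{p-1}=X_{\alpha+i'}$ if $p>0$, and $x_{p+1}=X_{\alpha-i'}$ if $q>0$. If $p=0$ then $x_{p-1}=0$, and if $q=0$ then $x_{p+1}\in\Lambda^{\alpha-i'}=0$. This proves the formulas of (iii) for $E_iX_\alpha$ and $F_iX_\alpha$ when $\alpha\ne\pm i'$.

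\no{1.5}
Next take $\gamma=i'$ in 1.3, so that $m=2$. By 1.3(b), the vectors $x_0,x_1,x_2$ lie in $\BB$ and are $X_{i'},t_i,X_{-i'}$. Now 1.3(a) reads
\[
F_iX_{i'}=t_i=E_iX_{-i'},\qquad E_it_i=[2]_iX_{i'},\qquad F_it_i=[2]_iX_{-i'}.
\]
Also $E_iX_{i'}=F_iX_{-i'}=0$, since $\Lambda^{\pm2i'}=0$. This proves the formulas of (iii) with $\alpha=\pm i'$ and those with $j=i$.

\no{1.6}
We have $\Lambda=\UU^-\eta=\Q(v)\eta+\sum_iF_i\Lambda$. Taking components of weight $0$ gives
\[
\Lambda^0=\sum_{i\in I}F_i\Lambda^{i'}=\sum_{i\in I}\Q(v)t_i.
\]
Since $\dim\Lambda^0=\sharp(I)$, the family $(t_i)_{i\in I}$ is a basis of $\Lambda^0$. Thus the $X_\alpha$ and the $t_i$ form a basis $\mathfrak E$ of $\Lambda$. It is contained in $\BB$ by 1.5, so $\mathfrak E=\BB$.

\no{1.7}
It remains to compute $E_it_j$ and $F_it_j$ for $i\ne j$. By 0.4(c) we have $q_{i,j'}=q_{j,i'}=0$. Hence 1.4 gives $F_jX_{i'}=0$ and $E_iX_{j'}=E_jX_{i'}$: both sides are $X_{i'+j'}$ if $i'+j'\in R$, and both are $0$ if not. Using 0.3(a) twice, we get
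\[
E_it_j=E_iF_jX_{j'}=F_jE_iX_{j'}=F_jE_jX_{i'}=[-\la j,i'\ra]_jX_{i'}.
\]
In the same way $p_{i,-j'}=p_{j,-i'}=0$ gives $E_jX_{-i'}=0$ and $F_iX_{-j'}=F_jX_{-i'}$. Since $t_j=E_jX_{-j'}$ by 1.5, we get
\[
F_it_j=F_iE_jX_{-j'}=E_jF_iX_{-j'}=E_jF_jX_{-i'}=[-\la j,i'\ra]_jX_{-i'}.
\]
As $-\la j,i'\ra=|\la j,i'\ra|$, all of (iii) is now established.

Finally, suppose that two bases satisfy (i)--(iii). The linear map which matches their elements according to their labels fixes $\eta$ and commutes with every $F_i$. It is therefore the identity on $\UU^-\eta=\Lambda$. Theorem 0.6 is proved. \qed

\no{1.8}
This remark is not needed for the proof. It derives 1.2(a) without 1.1(a), for readers who think of $\BB$ as a global crystal basis. Let $L$ be the span of $\BB$ over $\Q(v)\cap\Q[[v^{-1}]]$. We use two standard properties (\cite{Ka}; see also \cite[19.3, 20.1.4]{L5}).

\begin{itemize}
\item The matrix entries of $F_i^{(n)}$ in the basis $\BB$ lie in $\Z[v,v^{-1}]$ and are invariant under $v\mapsto v^{-1}$. This expresses the integrality and bar invariance of $\BB$.
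\item Kashiwara's operator $\tilde F_i$ preserves $L$ and maps the image of $\BB\cup\{0\}$ in $L/v^{-1}L$ into itself.
\end{itemize}

For $b$ as in 1.2(a) we have $E_ib=0$, so $F_i^{(n)}b=\tilde F_i^nb$ by the definition of $\tilde F_i$. Hence $F_i^{(n)}b-b'\in v^{-1}L$ for some $b'\in\BB\cup\{0\}$. The coordinates of this difference lie in $v^{-1}\Z[v^{-1}]$ and are invariant under $v\mapsto v^{-1}$, so they vanish.

\section*{2. Applications}

\no{2.1}
Fix $i\in I$. On each string $x_0,\dots,x_m$ of 1.4 or 1.5, iteration of 1.3(a) gives
\[
E_i^{(k)}x_n=\begin{bmatrix}m-n+k\\k\end{bmatrix}_ix_{n-k},\qquad
F_i^{(k)}x_n=\begin{bmatrix}n+k\\k\end{bmatrix}_ix_{n+k}.
\]
Here the brackets are Gaussian binomial coefficients in $v_i$, and $x_r=0$ unless $0\le r\le m$. The elements of $\BB$ on no such string are the $t_j$ with $j\ne i$. They are covered by 1.7 for $k=1$, and are killed by $E_i^{(k)}$ and $F_i^{(k)}$ for $k\ge2$. So all divided powers act by matrices over $\N[v,v^{-1}]$. These are the formulas of \cite[2.1]{L6}, from which Lusztig constructs the adjoint Chevalley groups by setting $v=1$.

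\no{2.2}
The proof also shows that every element of $\BB$ is a monomial $F_{i_r}^{(n_r)}\cdots F_{i_1}^{(n_1)}\eta$. By descending induction on the weight, it suffices to write each $b\in\BB$ other than $\eta$ as $F_i^{(n)}X_\gamma$ with $n\ge1$. For $b=t_i$ and $b=X_{-i'}$ this is done in 1.5. For any other $b=X_\alpha\ne\eta$ we have $\Lambda^\alpha=\sum_iF_i\Lambda^{\alpha+i'}$, so $p=p_{i,\alpha}>0$ for some $i$. Then $X_\alpha=F_i^{(p)}X_{\alpha+pi'}$ by 1.4.

\end{document}
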